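# Parahoric group schemes on curves from one Kummer cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pappas and Rapoport showed that, outside small characteristics, a parahoric group scheme on a curve with simply connected, absolutely simple generic fibre is the invariant direct image of a reductive group scheme on a tame Galois cover. We give a short proof in which everything is explicit. The cover is $u^N=f$, and the required point of each building is a weighted average of the vertices of one simplex. We also reprove their two theorems on equivariant bundles, replacing their purity theorem by the fact that smooth morphisms are open.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p\ge 0$; conditions such as $p\nmid n$ are empty if $p=0$. Let $X$ be a smooth, projective, geometrically connected curve over $k$, with function field $K$. For a closed point $x$, write $O_x\subset K_x$ for the completed local ring and its fraction field. A breve denotes the completed maximal unramified extension.

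A *cover* $\pi\colon X'\to X$ is the normalization of $X$ in a finite Galois extension $K'/K$, with group $\Gamma$. It is *tame* if all its inertia groups have order prime to $p$. If $Z$ is affine over $X'$ with a compatible $\Gamma$-action, put
$$\pi_*^\Gamma Z=(\operatorname{Res}_{X'/X}Z)^\Gamma,\qquad\text{so that}\qquad (\pi_*^\Gamma Z)(T)=Z(T\times_XX')^\Gamma .$$

Let $G$ be a simply connected, absolutely simple group over $K$. Let $\mathcal G$ be a *parahoric group scheme* for $G$. This is a smooth affine model of $G$ over $X$ such that each $\mathcal G(\breve O_x)$ is the stabilizer in $G(\breve K_x)$ of a point $a_x$ of the Bruhat–Tits building $\mathcal B(G,K_x)$.

### The theorem

The main theorem of Pappas and Rapoport is the following.

> **[PR, Theorem 1.1].** Let $k$ be algebraically closed. Assume $p\ne2$ if $G$ is classical, $p\neq 2,3,5$ if $G$ has type $E_8$, and $p\ne2,3$ otherwise. Then there are a tame cover $X'\to X$ and a reductive model $\mathcal G'$ of $G_{K'}$ over $X'$, to which the action of $\Gamma$ extends, such that $\mathcal G=\pi_*^\Gamma\mathcal G'$.

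Trialitarian $D_4$ does not count as classical. There are also two versions over perfect fields. Theorem 2.6 of [PR] allows a finite extension of $k$. Theorem 2.10 makes no such extension, but assumes in addition that $p\nmid \ell+1$ in type $A_\ell$. Both assert that $\mathcal G$ and $\mathcal G'$ are *$\Gamma$-related*: they are the stabilizer schemes of one family of points $b_x\in\mathcal B(G,K_x)$.

We prove all three versions together. We use four integers:

- $\ell$, the absolute rank of $G$;
- $c$, the least common multiple of the coefficients $n_1,\dots,n_\ell$ of the highest root;
- $d$, the order of the group through which $\operatorname{Gal}(K^{\rm sep}/K)$ acts on the Dynkin diagram;
- $z$, the order of $\Omega=\Lambda/(\text{coroot lattice})$, where $\Lambda$ is the coweight lattice.

Fix a nonempty finite set $S$ of closed points outside which $\mathcal G$ is reductive. Fix any $f\in K$ with a simple zero at every point of $S$.

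**Theorem A.** *Assume $p\nmid cd$, and let $m>\ell$ be an integer with $p\nmid m$. Consider either of the following cases.*

*(a) Put $N=cd^2m$, and then replace $k$ by a suitable finite extension. (This changes nothing if $k$ is algebraically closed.)*

*(b) Assume also $p\nmid z$, put $N=cd^2mz$, and leave $k$ unchanged.*

*Let $K'=K(\mu_N,f^{1/N})$. Then $X'\to X$ is tame, and $G_{K'}$ has a reductive model $\mathcal G'$ over $X'$, to which the action of $\Gamma$ extends, such that $\mathcal G=\pi_*^\Gamma\mathcal G'$. The schemes $\mathcal G$ and $\mathcal G'$ are $\Gamma$-related. In case (a), $X'$ is geometrically connected and $\Gamma$ is cyclic of order $N$.*

The following table is needed only to compare hypotheses.

| type | $A_\ell$ | $B_\ell,C_\ell$ | $D_\ell$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $c$ | 1 | 2 | 2 | 6 | 12 | 6 | 12 | 60 |
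| $z$ | $\ell+1$ | 2 | 4 | 1 | 1 | 3 | 2 | 1 |

We have $d\le2$, except that $d\in\{3,6\}$ for trialitarian $D_4$. So case (a) contains Theorems 1.1 and 2.6 of [PR], and case (b) contains Theorem 2.10.

### Previous proofs

Balaji and Seshadri [BS, Theorem 5.2.7] treated generically split groups over $\mathbb C$. Damiolini and Hong [DH, §6] removed the splitness assumption in characteristic zero, with a restriction in genus zero. They use twisted loop groups and a computation of nonabelian cohomology, and they obtain $\mathcal G'$ from an equivariant bundle under the adjoint group.

The only proof I know in the generality above, and the shortest, is that of [PR]. It has three parts.

1. At each $x\in S$, it follows a point of the building through an unramified extension and then a splitting extension. It bounds the denominators of its coordinates, first for vertices and then for other facets. This produces a tame extension of $K_x$ over which the point is hyperspecial. Theorem 2.10 requires a second pass, using the automorphism groups of twisted affine Dynkin diagrams.
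2. It globalizes these local extensions by equalizing their degrees, approximating their defining polynomials, applying Krasner's lemma and taking a Galois closure.
3. It glues the local models and identifies the invariants.

### What is new

I keep part 3. I also keep the principle that a rational point of a building becomes hyperspecial after enough ramification, which appears in Larsen [L, Lemma 2.4] and Gille [Gi, Lemma 2.2]. The changes are as follows.

- **The choice of the point in part 1 becomes one formula**, equation (1) below. It treats all facets and all forms of $G$ at once, and uses no relative or twisted root system.
- **Part 2 disappears.** The formula gives a denominator independent of $x$ and of the facet. So one Kummer extension serves at all points, as in Abhyankar's lemma.
- **The conclusion is stronger.** Over an algebraically closed field the cover is cyclic, of an explicit degree that does not depend on $X$, $S$ or the parahorics. Characteristic $2$ is allowed for inner forms of type $A$.
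- **The purity theorem is no longer needed** for Theorem 1.3 of [PR]; see §4.

Removing part 2 also settles a point which that argument, as written, leaves open: approximation at $S$ does not control ramification outside $S$. For example, let $p>0$ and let $M$ be large and prime to $p$. The polynomial $u^{p+1}-t^Mu-t$ over $k(t)$ approximates the tame polynomial $u^{p+1}-t$ at $t=0$. At infinity it has roots of valuation $-M/p$, so its splitting field is wildly ramified there.

## 2. Standard facts

In (F1)–(F3), $F$ is a complete discretely valued field with perfect residue field, and $G$ is simply connected and absolutely simple over $F$. These three facts are basic Bruhat–Tits theory; see [T, §§1–3] and [BT, §§4.2, 4.6, 5.1].

**(F1)** For $a\in\mathcal B(G,F)$ there is a unique smooth affine model $\mathcal G_{a,F}$ of $G$ over $O_F$ whose group of $\breve O_F$-points is the stabilizer $G(\breve F)_a$. Its formation commutes with unramified extensions of $F$. If it is reductive, its formation commutes with all finite Galois extensions.

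**(F2)** If $E/F$ is finite, Galois and tame, then $\mathcal B(G,F)=\mathcal B(G,E)^{\operatorname{Gal}(E/F)}$, compatibly with the group actions and with further extensions [T, 2.6.1].

**(F3)** Suppose $G$ is split over $F$. Then $\mathcal B(G,F)$ is a simplicial complex of dimension $\ell$, and $\mathcal G_{a,F}$ depends only on the open simplex containing $a$. An apartment containing a given alcove can be identified with $\Lambda\otimes\mathbb R$ so that the vertices of the alcove are
$$0,\ \varpi_1^\vee/n_1,\ \dots,\ \varpi_\ell^\vee/n_\ell .$$
Here the $\varpi_i^\vee$ are the fundamental coweights, so these vertices lie in $c^{-1}\Lambda$. If $E/F$ has ramification index $e$ and $a\in e^{-1}\Lambda$, then $\mathcal G_{a,E}$ is reductive.

**(F4)** (Steinberg's theorem; see [BoS, 8.6].) Over the maximal unramified extension $K_x^{\rm ur}$, and over $K$ if $k$ is algebraically closed, every connected reductive group has trivial $H^1$ and is quasi-split.

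**(F5)** (Gluing; see [BLR, §6.2, Proposition D.4].) Let $Z$ be a smooth affine group scheme, or a torsor under one, over a smooth curve. At finitely many points $x$, prescribe smooth affine $O_x$-models of $Z_{K_x}$ of the same kind. Then some model over the curve agrees with the prescribed ones at those points and with $Z$ elsewhere.

**(F6)** (Extension; see [BT, §1.7].) Let $Z_1,Z_2$ be smooth and affine over a smooth curve. A morphism of generic fibres that maps $Z_1(\breve O_x)$ into $Z_2(\breve O_x)$ for all $x$ extends uniquely to $Z_1\to Z_2$.

We also need a form of Edixhoven's lemma [E, Proposition 3.4]. We include the proof because $p$ may divide $|\Gamma|$ for a tame cover.

**Lemma.** *Let $X'\to X$ be tame and let $T$ be an $X$-scheme. Let $Z\to T\times_XX'$ be smooth and affine, with a compatible $\Gamma$-action. Then $\pi_*^\Gamma Z$ is smooth and affine over $T$, and its formation commutes with base change in $T$.*

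*Proof.* It is a finitely presented closed subscheme of the Weil restriction, which is affine and finitely presented [BLR, §7.6]. Compatibility with base change is clear from the functor of points. It remains to check the infinitesimal lifting property.

We may assume that $T$ is affine and lies over an affine open $\operatorname{Spec}A\subset X$, with preimage $\operatorname{Spec}A'$. By tameness the trace $A'\to A$ is onto. Choose $\epsilon\in A'$ with $\sum_\gamma\gamma(\epsilon)=1$; if $p\nmid|\Gamma|$, take $\epsilon=1/|\Gamma|$.

Let $R$ be an $\mathcal O(T)$-algebra, $I\subset R$ an ideal of square zero, and $R'=R\otimes_AA'$. An invariant point of $Z(R'/IR')$ has a lift $s\in Z(R')$, since $Z$ is smooth. Its lifts form an affine space under an $R'$-module of derivations, on which $\Gamma$ acts semilinearly. The affine combination $\sum_\gamma\gamma(\epsilon)\,\gamma(s)$ is an invariant lift. ∎

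## 3. Proof of Theorem A

The extension $K(\mu_N)/K$ is everywhere unramified, and $K'/K(\mu_N)$ has degree dividing $N$. Since $p\nmid N$, the cover is tame.

### Step 1. The local fields

Let $x\in S$ and $F=K_x=k(x)((f))$. By (F4), $G$ is quasi-split over $F^{\rm ur}$. It is therefore split by the extension of $F^{\rm ur}$ that trivializes the action on the Dynkin diagram. This extension has degree dividing $d$. Since $p\nmid d$, it lies in $F^{\rm ur}(f^{1/d})$.

Hence there is a finite Galois extension $k_1/k$, containing $\mu_N$ and the residue fields of $S$, such that for every $x\in S$ the group $G$ splits over the field $E$ in the tower
$$F\ \subset\ E=k_1((f^{1/d}))\ \subset\ E'=k_1((f^{1/N})).$$
Both $E$ and $E'$ are tame and Galois over $F$. The ramification index of $E'/E$ is $N/d$. For each point $y$ of $X'$ above $x$, the field $E'$ is an unramified extension of $K'_y$. Put $\Theta=\operatorname{Gal}(E/F)$.

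In case (a), replace $k$ by $k_1$ and $S$ by its preimage, keeping the integers $d$ and $N$. Then $|\Theta|=d$. The polynomial $u^N-f$ is Eisenstein at the points of $S$, so $X'$ is geometrically connected and $\Gamma=\mu_N$.

### Step 2. The point

Let $\sigma$ be the open simplex of $\mathcal B(G,E)$ containing $a_x$, and let $V$ be its set of vertices. Then $|V|\le \ell+1\le m$. The group $\Theta$ fixes $a_x$, so it permutes $V$. Choose any orbit $\omega\subset V$ and put
$$b_x=\frac1m\left(\sum_{v\in V}v+\frac{m-|V|}{|\omega|}\sum_{v\in\omega}v\right).\tag{1}$$

The weights of the vertices are positive, add up to $1$, and are $\Theta$-invariant. So $b_x$ lies in $\sigma$, and by (F2) it lies in $\mathcal B(G,F)$. By (F3), $a_x$ and $b_x$ have the same stabilizer in $G(\breve E)$. Intersecting with $G(\breve F)$ gives
$$\mathcal G(\breve O_x)=G(\breve K_x)_{b_x}.\tag{2}$$

In case (a), $|\omega|$ divides $|\Theta|=d$. In case (b), $|\omega|$ divides $dz$, as we check after Step 3. In both cases $cm|\omega|$ divides $N/d$.

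Use the coordinates of (F3) for an alcove having $\sigma$ as a face. Then $V\subset c^{-1}\Lambda$, so (1) gives
$$b_x\in\frac{1}{cm|\omega|}\,\Lambda\ \subset\ \frac{1}{N/d}\,\Lambda .$$
By (F3), applied to $E'/E$, the scheme $\mathcal G_{b_x,E'}$ is reductive. Since $E'/K'_y$ is unramified, $\mathcal G_{b_x,K'_y}$ is reductive by (F1).

### Step 3. Gluing

For $x\notin S$ put $b_x=a_x$, so that (2) holds for all $x$. Using (F5), modify $\mathcal G\times_XX'$ by inserting $\mathcal G_{b_x,K'_y}$ at each point $y$ above a point $x\in S$. The result $\mathcal G'$ is reductive. Its completion at every closed point $y$ is $\mathcal G_{b_{\pi(y)},K'_y}$; away from $S$ this is the last sentence of (F1).

Each $b_x$ lies in the building over $K_x$. So every $\gamma\in\Gamma$ carries the stabilizer of $b_x$ at $y$ to its stabilizer at $\gamma y$. By (F6), the action of $\Gamma$ on $G_{K'}$ extends to $\mathcal G'$.

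By the Lemma, $\pi_*^\Gamma\mathcal G'$ is smooth and affine. Its generic fibre is $G$, by Galois descent. Its $\breve O_x$-points are the elements of $G(\breve K_x)$ that are integral for $\mathcal G'$ above $x$, that is, those fixing $b_x$. By (2) they form $\mathcal G(\breve O_x)$. Applying (F6) in both directions gives $\mathcal G=\pi_*^\Gamma\mathcal G'$. The two schemes are $\Gamma$-related through the points $b_x$. This proves case (a).

### The orbit size in case (b)

Write $G_E=H_E$, with $H$ split and pinned over $F$. An element of $\Theta$ acts on $H(E)$ as a composite of three maps:

- its action on coefficients, which fixes the standard apartment pointwise;
- a pinned automorphism, lying in the group $D$ of order $d$ through which Galois acts on the Dynkin diagram;
- conjugation by an element of $H_{\rm ad}(E)$.

The group $H_{\rm ad}(E)$ permutes the types of vertices through $\Omega$ [T, 2.5]. Hence $\Theta$ permutes the types through a subgroup of $\Omega\rtimes D$, which has order $zd$. The vertices of $\sigma$ have distinct types, so $|\omega|$ divides $zd$. This completes the proof of Theorem A. ∎

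**Example.** For $G=\mathrm{SL}_n$ and $k$ algebraically closed, we have $c=d=1$. So in every characteristic, every parahoric group scheme comes from a cyclic cover of degree $n$ or $n+1$. If $p\mid n$, the barycentre of an alcove never becomes hyperspecial over a tame extension. Formula (1) replaces it by $(2v_0+v_1+\dots+v_{n-1})/(n+1)$.

## 4. Equivariant bundles

This section is independent of §3. It proves the other two theorems in the introduction of [PR].

Let $k$ be algebraically closed. Let $X'\to X$ be any tame cover, with branch locus $B$. Here $G$ may be any connected reductive group over $K$. Buildings then mean extended buildings, for which (F2) and the first sentence of (F1) still hold. Let $\mathcal G'$ be a smooth affine model of $G_{K'}$ over $X'$ to which the action of $\Gamma$ extends, and put $\mathcal G=\pi_*^\Gamma\mathcal G'$.

A *bundle* is a $\mathcal G'$-torsor with a compatible $\Gamma$-action. Write $\operatorname{Bun}_{(\mathcal G',\Gamma)}$ for the stack of bundles. For a bundle $P$ on $X'$, put $\mathcal G_P=\pi_*^\Gamma\underline{\operatorname{Aut}}(P)$. This is smooth and affine by the Lemma.

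For each $x$ choose a point $y$ above it, with stabilizer $\Gamma_y$. A bundle $P$ has a section $s$ over $O_y$, and $\gamma(s)=s\,\theta(\gamma)$ defines a cocycle $\theta$. Since $\Gamma$ is transitive on the fibre over $x$, the class of $\theta$ in $H^1(\Gamma_y,\mathcal G'(O_y))$ classifies $P$ over $X'\times_X\operatorname{Spec}O_x$.

Let $M_y$ be the special fibre of $\mathcal G'$ at $y$ modulo its unipotent radical. We recall the standard bijection
$$H^1(\Gamma_y,\mathcal G'(O_y))\xrightarrow{\ \sim\ }H^1(\Gamma_y,M_y(k)).$$
To obtain it, filter the kernel of the surjection $\mathcal G'(O_y)\to M_y(k)$ by the derived series of the unipotent radical, followed by the congruence subgroups. This filtration is complete, and its quotients are abelian and uniquely $|\Gamma_y|$-divisible. They have $H^1=H^2=0$ for every action of $\Gamma_y$. So cocycles, and equivalences between cocycles, lift step by step.

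The classes at the branch points form the *local type*
$$\operatorname{LT}(P)\in\mathcal T=\prod_{x\in B}H^1(\Gamma_y,M_y(k)).$$

**Theorem B** ([PR, Theorems 1.2 and 1.3]).

1. *The stack $\operatorname{Bun}_{(\mathcal G',\Gamma)}$ is the disjoint union of open and closed substacks $\operatorname{Bun}^\tau$, for $\tau\in\mathcal T$, whose $k$-points are the bundles of local type $\tau$.*
2. *If $\operatorname{LT}(P)=\tau$, there is a canonical isomorphism $\operatorname{Bun}^\tau\cong\operatorname{Bun}_{\mathcal G_P}$ sending $P$ to the trivial torsor.*
3. *Every $\tau\in\mathcal T$ is the local type of a bundle.*
4. *The generic fibre of $\mathcal G_P$ is isomorphic to $G$. Suppose $\mathcal G'(O_y)$ is the stabilizer of a point $b_x\in\mathcal B(G,K_x)$. Then $\mathcal G_P$ is isomorphic over $O_x$ to the stabilizer scheme of $hb_x\in\mathcal B(G,K_x)$. Here $h\in G(K'_y)$ is any element such that $\gamma\mapsto h^{-1}\gamma(h)$ is a $\mathcal G'(O_y)$-valued cocycle in the class of $P$. For $x\notin B$ one may take $h=1$.*

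Taking $P$ trivial in part 2 gives the exact sequence of [PR, Theorem 1.2], with injective first map:
$$1\to H^1(X,\mathcal G)\to H^1(X';\Gamma,\mathcal G')\xrightarrow{\ \operatorname{LT}\ }\mathcal T .$$
The hypothesis in part 4 holds whenever $G$ is simply connected and $\mathcal G'$ is parahoric: take the barycentre of the $\Gamma_y$-stable facet.

The new argument is the one for part 1. In [PR], closedness comes from a purity theorem [PR, Theorem 4.2], proved by an argument of Scholze using local cohomology on a two-dimensional regular local ring. Part 2 follows Damiolini [D, Theorem 3.2]. The arguments for parts 3 and 4 are those of [PR], included for completeness.

*Proof.* Every family of bundles over an affine base descends to a base of finite type over $k$. So it suffices to consider families $Q$ over $k$-schemes $T$ of finite type.

*Part 1.* For a bundle $P$ on $X'$, the Lemma shows that
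$$I(P,Q)=\pi_*^\Gamma\,\underline{\operatorname{Isom}}(P_T,Q)\longrightarrow X\times T$$
is smooth. Its image $W_P$ is therefore open.

By Hensel's lemma, a $k$-point $(x,t)$ lies in $W_P$ exactly when $I(P,Q_t)$ has an $O_x$-point. This means that $P$ and $Q_t$ have the same class in $H^1(\Gamma_y,\mathcal G'(O_y))$. The condition is automatic for $x\notin B$, where $\Gamma_y=1$. Since $B$ is finite, the set
$$T_P=\{t\in T:\ (x,t)\in W_P\text{ for all }x\in B\}$$
is open. Its $k$-points are the $t$ with $\operatorname{LT}(Q_t)=\operatorname{LT}(P)$.

Let $P$ run through one bundle of each local type that occurs. The open sets $T_P$ are disjoint and cover $T$, as one checks on $k$-points. Hence each is also closed. Their formation commutes with base change, so they define the substacks $\operatorname{Bun}^\tau$.

*Part 2.* By the above, $T_P=T$ exactly when $W_P=X\times T$. Since $I(P,Q)$ is smooth, this says that $Q$ is isomorphic to $P_T$ étale locally on $X\times T$. Bundles satisfy étale descent on $X\times T$. In any stack, $\underline{\operatorname{Isom}}(P,-)$ is an equivalence from the objects locally isomorphic to $P$ to the torsors under the automorphism sheaf of $P$ [Gir, III.2.5.1]. Here that sheaf is $\mathcal G_P$, so $Q\mapsto I(P,Q)$ is the required isomorphism.

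*Part 3.* At each $x\in B$, represent $\tau_x$ by a cocycle $\theta$ with values in $\mathcal G'(O_y)$. By (F4), $\theta(\gamma)=h^{-1}\gamma(h)$ for some $h\in G(K'_y)$. The coset $h\mathcal G'(O_y)$ is $\Gamma_y$-stable.

Use (F5) to modify the trivial torsor so that its set of $O_{\gamma y}$-points is $\gamma(h\mathcal G'(O_y))$ for every $\gamma\in\Gamma$. The generic $\Gamma$-action extends by (F6). The section $h$ has cocycle $\theta$, so the local type is $\tau$.

*Part 4.* By Galois descent and (F4), $P$ has an invariant generic section. This identifies the generic fibre of $P$ with $G_{K'}$ and that of $\mathcal G_P$ with $G$. Then $P(O_y)=h\mathcal G'(O_y)$ for some $h$ as in the statement, and
$$\mathcal G_P(O_x)=G(K_x)\cap h\,\mathcal G'(O_y)\,h^{-1}=G(K_x)_{hb_x}.$$
The point $hb_x$ is fixed by $\Gamma_y$, because $h^{-1}\gamma(h)$ fixes $b_x$. So it lies in $\mathcal B(G,K_x)$ by (F2), and the uniqueness in (F1) identifies $\mathcal G_P$ over $O_x$. Any other admissible $h$ lies in $G(K_x)\,h\,\mathcal G'(O_y)$ and gives a $G(K_x)$-conjugate point. ∎
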